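\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lamu}{\lambda\backslash\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[A short proof of the $\lowercase{m/n}$ Pieri rule]
{A short proof of the $\lowercase{\frac mn}$ Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

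\begin{abstract}
Negu\c{t}'s $m/n$ Pieri rule describes how the elements $e_k^{m/n}$ of the
elliptic Hall algebra act on the Maulik--Okounkov stable basis
$s_\lambda^{m/n}$. We give a short algebraic proof of it. In the double affine
Hecke algebra with Hecke parameter $t/q$, the operator $e_k^{m/n}$ is built from
a single word in two generators. Its integrality can be read off from this
word, and the necessary degree estimates reduce to the convexity of an interval.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic Hall algebra $\CA$ of \cite{BS} acts on the ring $\Lambda$ of
symmetric functions over $\BQ(q,t)$. A rational slope $\frac mn$ singles out two
objects. One is a copy of $\Lambda$ inside $\CA$, through which a symmetric
function $f$ becomes an operator:
$$
f^{m/n}:\Lambda\longrightarrow\Lambda
$$
The other is the stable basis $\{s^{m/n}_\lambda\}$ of Maulik and Okounkov. At
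slope $0$ these are multiplication by $f$ and the Schur basis, and the classical
Pieri rule relates them. Negu\c{t} \cite{N1} found the rule for every slope. To
state it, let $B$ be an $n$-ribbon whose boxes have weights
$\chi_1(B),\dots,\chi_n(B)$ from northwest to southeast (see Section
\ref{sec:def}), and put:
$$
\wt(B)=(-1)^{\hgt B}\prod_{j=1}^n\chi_j(B)^{d_j},\qquad\text{where}\quad
d_j=\left\lfloor\frac{mj}n\right\rfloor-\left\lfloor\frac{m(j-1)}n\right\rfloor
$$

\begin{theorem}[The $m/n$ Pieri rule, \cite{N1}]\label{thm:main}
Let $m\in\BZ$ and $n\geq1$ be coprime, let $k\geq 1$, and let $\mu$ be a
partition. Then:
\begin{equation}\label{eqn:pieri}
e_k^{m/n}\cdot s_\mu^{m/n}=\sum s_\lambda^{m/n}\,\wt(B_1)\cdots\wt(B_k)
\end{equation}
with one summand for each $\lambda$ and each vertical $k$-strip of $n$-ribbons
$\{B_1,\dots,B_k\}$ of shape $\lamu$. The same formula holds for $h_k^{m/n}$,
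with horizontal strips.
\end{theorem}

This paper gives a new proof. The original one ends with the remark that a
Laurent polynomial with finite limits at $0$ and $\infty$ is a constant. To get
there it needs three inputs: the integrality of $e_k^{m/n}$, bounds on the
degrees of its matrix coefficients in the Macdonald basis, and their leading
terms. In \cite{N1}, the first input comes from a geometric argument with flag
Hilbert schemes. The other two come from the shuffle algebra, through its wheel
conditions, its coproduct and a recursive Lagrange interpolation. The analogue
for cyclic quivers in \cite[Chapter VI]{N2} also uses the shuffle algebra, and
evaluates explicit symmetrization formulas at skew diagrams.

We keep Negu\c{t}'s last step, and obtain all three inputs from one formula. The
degree conditions concern the limits $q\to0,\infty$ with $\tau=t/q$ fixed, so we
use the double affine Hecke algebra (DAHA) whose Hecke parameter is $\tau$
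rather than $t$. On its antisymmetric polynomials, $e_k^{m/n}$ acts as
$e_k(Z_1,\dots,Z_N)$, where:
\begin{equation}\label{eqn:word}
Z_1=XY^{d_n}\cdots XY^{d_2}XY^{d_1},\qquad Z_{i+1}=\tau^{-1}T_iZ_iT_i
\end{equation}
Integrality is then evident. Conjugation by $\nabla^{m/n}$ turns $Z_1$, up to a
scalar, into a product of $n$ operators $q^{-\eps}Y^\eps XY^{-\eps}$ with
$0\leq\eps<1$. Such an operator has finite limits because this is true for
$\eps=0$ and $\eps=1$. For $0<\eps<1$, its limit at $\infty$ advances one bead
of an abacus by one step, and a bead that advances $n$ steps traces out a
ribbon. The results we quote are the standard formulas for nonsymmetric and
antisymmetric Macdonald polynomials, Cherednik's automorphisms of the DAHA, and
the theorem of Schiffmann and Vasserot that relates the DAHA to $\CA$. None of
them involves stable bases.

The work closest to ours is that of Bershtein and Gonin \cite{BG}. They let
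$\CA$ act on $q$-wedges through the antisymmetric part of the DAHA, and they use
words of the form \eqref{eqn:word}. They verify two of the three axioms of the
stable basis for the wedge basis, and leave aside the third one, which is the
degree condition. Their motivation is a conjecture of Gorsky and Negu\c{t}
\cite{GN}, proved in \cite{KS} by three-dimensional mirror symmetry. Our
contribution is the factorization and convexity argument of Subsections
\ref{sub:convex} and \ref{sub:factor}, which brings the degree condition within
reach of the DAHA. The passage from wedges to ribbons goes back to
\cite{KMS,LLT}, and the ribbon operators of Subsection \ref{sub:horizontal} are
modeled on \cite{Lam}.

Section \ref{sec:def} fixes the combinatorial notation. Section \ref{sec:ell}
expresses $e_k^{m/n}$ through \eqref{eqn:word} and deduces its integrality.
Section \ref{sec:stab} recalls the stable basis and proves Theorem
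\ref{thm:main}.

\section{Definitions and notations: partitions and ribbons}\label{sec:def}

\subsection{}
We follow the conventions of \cite{N1}, and write $\tau=t/q$ throughout. Young
diagrams lie in the first quadrant. The box with southwest corner $(x,y)$ has
\textbf{content} $o_\square=x-y$ and \textbf{weight}:
$$
\chi_\square=q^xt^{-y}=q^{o_\square}\tau^{-y}
$$
A \textbf{diagonal} consists of the boxes of a given content. Put
$o_\lambda=\sum_{\square\in\lambda}o_\square$ and
$\chi_\lambda=\prod_{\square\in\lambda}\chi_\square$. We write $p_k$, $e_k$,
$h_k$, $s_\lambda$ for the usual symmetric functions and $P_\lambda$ for the
Macdonald polynomials with parameters $(q,t)$, as in \cite{Mac}. The operator
$\nabla$ is defined by $\nabla P_\lambda=\chi_\lambda P_\lambda$.

\subsection{}
An \textbf{$n$-ribbon} is a connected skew diagram with $n$ boxes and no
$2\times2$ square. We order its boxes from northwest to southeast, so that their
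contents are $c,c+1,\dots,c+n-1$, and say that it \textbf{starts at} $c$. Its
\textbf{height} $\hgt$ is one less than its number of rows. A \textbf{vertical
$k$-strip} of shape $\lamu$ is a tiling of $\lamu$ by $k$ such ribbons, in which
the first (that is, northwesternmost) common edge of two ribbons is never
vertical. A \textbf{horizontal $k$-strip} is the transpose of a vertical one.

\begin{lemma}\label{lem:strips}
The vertical strips with inner shape $\mu$ are obtained, once each, by adding to
$\mu$ a sequence of $n$-ribbons that start at strictly decreasing contents, in
such a way that every step gives a Young diagram. For horizontal strips, the
contents strictly increase.
\end{lemma}

\begin{proof}
Say that an edge has position $a$ if it separates boxes of contents $a-1$ and
$a$. The boundary of a Young diagram, continued along the axes, has one edge in
each position. Adding a ribbon that starts at $c$ replaces the edges in
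positions $c,\dots,c+n$. In a sequence as in the lemma, suppose that $B$ shares
an edge with a later ribbon $B'$, and that they start at $c>c'$. Their common
edges have positions in $[c,c'+n]$. A ribbon added between $B$ and $B'$ would
replace the edges in all these positions, so there is no such ribbon. The first
common edge therefore has position $c$. It is the top side of the first box of
$B$, which is horizontal.

Conversely, take a vertical strip of shape $\lamu$. The left neighbor of the
first box of a ribbon is not in $\lamu$, since the edge between them would be
the first common edge of two ribbons. So this first box is the innermost box of
$\lamu$ on its diagonal, and in particular the ribbons start at distinct
contents. Let $B$ start at the largest one, $c$. Every ribbon that meets a
diagonal of $B$ also meets the diagonal $c$, and disjoint ribbons cannot cross.
Hence all boxes of $B$ are innermost on their diagonals. As $\lamu$ has no box
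of content $c+n$, it follows that $\mu\cup B$ is a Young diagram, and we
conclude by induction on $k$. The horizontal case follows by transposing.
\end{proof}

\subsection{}
Fix $N\geq1$. The \textbf{beads} of a partition $\lambda$ with at most $N$ rows
are the integers $\lambda_i-i+1$ for $1\leq i\leq N$. We write $\lambda^\up$ and
$\lambda^\dn$ for the list of beads in increasing and in decreasing order.
Adding an $n$-ribbon $B$ that starts at $c$, within the first $N$ rows, amounts
to moving a bead from $c$ to a vacant place $c+n$ (see \cite[I.1, Example
8]{Mac}). The $j$-th box of $B$ has $y$-coordinate $y_j$, where $y_j$ is the
number of the other beads that exceed $c+j-1$. Thus:
\begin{equation}\label{eqn:beads}
\chi_j(B)=q^{c+j-1}\tau^{-y_j},\qquad \hgt B=y_1-y_n
\end{equation}

\section{The elliptic Hall and double affine Hecke algebras}\label{sec:ell}

\subsection{}
The algebra $\CA$ has generators $p_\ba$ for $\ba\in\BN\times\BZ$, where
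$\BN=\{1,2,\dots\}$. We normalize them as in \cite[Section 3]{N1}. Generators on
the same ray commute, and $f\mapsto f^{m/n}$ is the algebra homomorphism that
sends $p_k$ to $p_{(kn,km)}$. We use two parts of the definition of $\CA$ and of
its action on $\Lambda$. First, for all $m\in\BZ$:
\begin{equation}\label{eqn:base}
p_{(1,m)}=\nabla^m\,p_1\,\nabla^{-m}
\end{equation}
Second, if $\ba$, $\bb$ and $k\ba-\bb$ lie in $\BN\times\BZ$ and
$\det(\ba,\bb)=1$, then:
\begin{equation}\label{eqn:rel}
[p_\bb,p_{k\ba-\bb}]=\frac{1-q^{-1}}{(q-t)(1-t^{-1})}\cdot[u^k]
\exp\Big(\sum_{j\geq1}(1-t^j)(1-q^jt^{-j})\,p_{j\ba}\frac{u^j}j\Big)
\end{equation}
where $[u^k]$ extracts a coefficient. If $\ba=(n,m)$ is primitive and
$kn\geq2$, then such a $\bb$ exists, and \eqref{eqn:rel} expresses $p_{k\ba}$
through generators with smaller first coordinate. So these two formulas
determine all the operators $p_\ba$. Observe that \eqref{eqn:rel} is invariant
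under $t\mapsto q/t$.

\subsection{}
Let $\BF=\BC(\tau^{1/2n})$ and extend scalars to $\BF(q^{1/2n})$, so that
monomials in $q$ and $\tau$ can be raised to powers in $\frac1{2n}\BZ$. Let
$\CP$ be the space of Laurent polynomials in $x_1,\dots,x_N$. Let $X_i$ be
multiplication by $x_i$, let $\sigma_i$ be the transposition $(i,i+1)$, and put:
$$
T_i=\tau+\frac{\tau x_i-x_{i+1}}{x_i-x_{i+1}}(\sigma_i-1),\qquad
(\omega f)(x_1,\dots,x_N)=f(qx_N,x_1,\dots,x_{N-1})
$$
$$
Y_i=\tau^{i-N}\,T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}
$$
We have $(T_i-\tau)(T_i+1)=0$ and $X_{i+1}=\tau^{-1}T_iX_iT_i$. Abbreviate
$X=X_1$, $Y=Y_1$ and $\Phi=T_{N-1}\cdots T_1X$. Since $\Phi Y=X_N\omega$ and
$\omega X=qX_N\omega$, we get:
\begin{equation}\label{eqn:ends}
X=T_1^{-1}\cdots T_{N-1}^{-1}\,\Phi,\qquad\quad
q^{-1}YXY^{-1}=\tau^{1-N}\,T_1\cdots T_{N-1}\,\Phi
\end{equation}

The nonsymmetric Macdonald polynomials $E_\eta=E_\eta(x;q,\tau)$, for
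$\eta\in\BZ^N$, form a basis of $\CP$. Put:
$$
y(\eta)=\#\{j:\eta_j>\eta_1\},\qquad \chi(\eta)=q^{\eta_1}\tau^{-y(\eta)}
$$
We quote the following formulas from \cite[Sections 2 and 3]{Mar}, where
$\tau^{1-N}\Phi$ is called $\Phi_q$. They extend to negative entries because
$E_{\eta+(1,\dots,1)}=x_1\cdots x_NE_\eta$.
\begin{equation}\label{eqn:yphi}
YE_\eta=\chi(\eta)E_\eta,\qquad\quad
\Phi E_\eta=\tau^{y(\eta)}E_{(\eta_2,\dots,\eta_N,\eta_1+1)}
\end{equation}
\begin{equation}\label{eqn:t}
T_iE_\eta=\begin{cases}\tau E_\eta&\text{if }\eta_i=\eta_{i+1}\\[2pt]
\tau E_{\sigma_i\eta}+\dfrac{\tau-1}{1-q^{\eta_{i+1}-\eta_i}\tau^a}\,E_\eta
&\text{if }\eta_i<\eta_{i+1}\end{cases}
\end{equation}
Here $a$ is an integer that depends on $\eta$ and $i$. By the quadratic
relation, $T_i$ preserves the span of $E_\eta$ and $E_{\sigma_i\eta}$.

\subsection{}
Call $f\in\CP$ \textbf{antisymmetric} if $T_if=-f$ for all $i$. The map:
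$$
\iota:\Lambda\longrightarrow\CP,\qquad
\iota(g)=g(x_1,\dots,x_N)\prod_{i<j}\left(x_j^{-1}-\tau^{-1}x_i^{-1}\right)
$$
has antisymmetric values, and is injective in degrees $\leq N$. It kills
$P_\lambda$ if $\lambda$ has more than $N$ rows. Consider also the
antisymmetrizer:
$$
U=(-1)^{\frac{N(N-1)}2}\sum_{w\in S(N)}(-\tau)^{-\ell(w)}T_w,\qquad UT_i=T_iU=-U
$$
The antisymmetric Macdonald polynomial with parameters $(q,\tau)$ is the product
of $\prod_{i<j}(x_i-\tau^{-1}x_j)$ and a symmetric Macdonald polynomial with
parameters $(q,q\tau)=(q,t)$. See \cite{Mar}, or \cite[Section 5.8]{Mac2} for all
root systems. In our notation this says that, for $\lambda$ with at most $N$
rows:
\begin{equation}\label{eqn:anti}
UE_{\lambda^\up}=\iota(P_\lambda)=E_{\lambda^\dn}+
\big(\text{a combination of }E_\eta\text{ for other permutations }\eta
\text{ of }\lambda^\dn\big)
\end{equation}
No scalar is needed in the first equality. Indeed, only the longest $w$
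contributes to the coefficient of $E_{\lambda^\dn}$ in $UE_{\lambda^\up}$, and
by \eqref{eqn:t} it contributes $1$.

\subsection{}
We define $\nabla$ on $\CP$ as well. If $b_1\geq\dots\geq b_N$ are the entries
of $\eta$, put:
$$
\nabla E_\eta=C\prod_{i=1}^Nq^{\frac{b_i(b_i-1)}2}\tau^{(1-i)b_i}\cdot E_\eta
$$
with the monomial $C$ chosen so that $\nabla$ fixes $\iota(1)$. The eigenvalue
is symmetric in the entries of $\eta$, and raising $\eta_1$ by one multiplies it
by $\chi(\eta)$. Hence $\nabla$ commutes with $Y$ and the $T_i$, and
$\nabla\iota=\iota\nabla$ by \eqref{eqn:anti}. Moreover, \eqref{eqn:yphi} gives
$\nabla^r\Phi\nabla^{-r}=\Phi Y^r$ for all $r\in\frac1n\BZ$, and so
\eqref{eqn:ends} gives:
\begin{equation}\label{eqn:nabla}
\nabla^rX\nabla^{-r}=XY^r
\end{equation}

\subsection{}
Let $\ddot H$ be the DAHA of $GL_N$ as presented in \cite[Section 2.1]{SV}. Its
generators are $\mathsf T_i,X_i^{\pm1},Y_i^{\pm1}$, and its parameters $v,q$
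enter only through the relations:
$$
(\mathsf T_i-v)(\mathsf T_i+v^{-1})=0,\qquad Y_1X_1\cdots X_N=qX_1\cdots X_NY_1
$$
The operators $\mathsf T_i=\tau^{-1/2}T_i$, $X_i$, $Y_i$ make $\CP$ into an
$\ddot H$-module.\footnote{This is the polynomial representation. It is often
written with all $Y_i$ multiplied by $\tau^{(N-1)/2}$, which does not affect the
relations.} We may take $v$ to be either eigenvalue of $\mathsf T_i$, and we take
$v=-\tau^{-1/2}$. Cherednik's automorphisms of $\ddot H$ (see \cite{Ch} and
\cite[Section 2.1]{SV}) fix every $\mathsf T_i$ and satisfy:
$$
\rho_1:(X,Y)\mapsto(XY,Y),\qquad\quad\rho_2:(X,Y)\mapsto(X,YX)
$$

\begin{theorem}[{\cite[Section 2.2 and Theorem 3.1]{SV}}]\label{thm:sv}
Let $\gamma$ be a product of $\rho_1^{\pm1}$ and $\rho_2^{\pm1}$ such that
$\gamma(X)$ has degree $n>0$ in the $X_i$ and degree $m$ in the $Y_i$. In any
$\ddot H$-module, restrict $\gamma(X_1^k+\dots+X_N^k)$ to the subspace on which
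all $\mathsf T_i$ act by $v$. The resulting operator $\widehat p_{(kn,km)}$ is
independent of the choice of $\gamma$. These operators satisfy \eqref{eqn:rel}
with $t$ replaced by $v^2$.\footnote{In the notation of \cite{SV},
$\widehat p_{(kn,km)}$ is the action of $q^{-k}P^N_{(kn,km)}$.}
\end{theorem}

Now let $Z_1,\dots,Z_N$ be the elements \eqref{eqn:word}. A version of the next
lemma appears in \cite[Section 2]{BG}.

\begin{lemma}\label{lem:word}
There is a product $\gamma$ of $\rho_1^{\pm1}$ and $\rho_2$ with
$\gamma(X_i)=Z_i$ for all $i$.
\end{lemma}

\begin{proof}
It is enough to treat $i=1$. Write $W_{n,m}$ for the word $Z_1$. Then
$W_{1,0}=X$ and $\rho_1(W_{n,m})=W_{n,m+n}$. If $m>0$, the $j$-th letter $Y$ of
$W_{n,m}$, counted from the right, has $\lceil nj/m\rceil-1$ letters $X$ to its
right. Applying $\rho_2$ increases this number by $j$, so
$\rho_2(W_{n,m})=W_{n+m,m}$. The Euclidean algorithm finishes the proof.
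\end{proof}

Consequently the $Z_i$ commute with one another, $Z_i$ commutes with $T_j$ for
$j>i$, and symmetric polynomials in the $Z_i$ commute with every $T_j$.

\begin{proposition}\label{prop:model}
For every $f\in\Lambda$ we have
$\iota\circ f^{m/n}=f(Z_1,\dots,Z_N)\circ\iota$.\footnote{For $N=1$ this gives
$(p_k^{m/n}\cdot1)(x,0,0,\dots)=q^{(k^2mn-km+kn-k)/2}x^{kn}$, which is the
normalization $\varphi=1$ of \cite[Section 3]{N1}.}
\end{proposition}

\begin{proof}
For our choice of $v$, the subspace of $\CP$ in Theorem \ref{thm:sv} consists of
the antisymmetric polynomials, and $v^2=q/t$. As \eqref{eqn:rel} is invariant
under $t\mapsto q/t$, the $\widehat p_\ba$ satisfy \eqref{eqn:rel} itself. By
\eqref{eqn:nabla} we have
$\widehat p_{(1,m)}=\nabla^m(X_1+\dots+X_N)\nabla^{-m}$, so \eqref{eqn:base} shows
that $\iota\,p_\ba=\widehat p_\ba\,\iota$ when $\ba=(1,m)$. Induction on the first
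coordinate, using \eqref{eqn:rel}, gives the same equality for all $\ba$. By
Lemma \ref{lem:word}, this is the proposition for $f=p_k$, and the $p_k$
generate $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:integral}
The matrix of $e_k^{m/n}$ in the Schur basis has entries in $\BF[q^{\pm1}]$.
\end{corollary}

\begin{proof}
The operators $T_i^{\pm1}$, $\omega^{\pm1}$ and $X$ preserve
$\BF[q^{\pm1}][x_1^{\pm1},\dots,x_N^{\pm1}]$, hence so does
$e_k(Z_1,\dots,Z_N)$. In degrees $\leq N$, the map $\iota$ is injective and
defined over $\BF$, so it has a left inverse defined over $\BF$. Apply
Proposition \ref{prop:model} with $N$ large.
\end{proof}

\section{Stable bases}\label{sec:stab}

\subsection{}
From now on, $r=\frac mn$. The \textbf{stable basis} is defined by the following
conditions (\cite[Section 4.1]{N1}; see \cite{O} for the general theory). The
Schur coefficients of $s_\lambda^{m/n}$ lie in $\BZ[q^{\pm1},t^{\pm1}]$, and:
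$$
s_\lambda^{m/n}=\sum_{\mu\unlhd\lambda}\frac{c_\lambda^\mu}{c_\mu^\mu}\,P_\mu,
\qquad c_\lambda^\mu\in\BZ[q^{\pm1},t^{\pm1}],\qquad
c_\mu^\mu=\prod_{\square\in\mu}\left(t^{-l(\square)}-q^{a(\square)+1}\right)
$$
where $\unlhd$ is the dominance order and $a,l$ are the arm and leg lengths.
Finally, let $\min_\mu$ and $\max_\mu$ be the lowest and highest total degrees
that occur in $c_\mu^\mu$. Then for $\mu\lhd\lambda$, every monomial
$q^\alpha t^\beta$ of $c_\lambda^\mu$ satisfies:
\begin{equation}\label{eqn:window}
{\min}_\mu\ \leq\ \alpha+\beta+r(o_\lambda-o_\mu)\ <\ {\max}_\mu
\end{equation}

Call an element of $\BF(q^{1/2n})$ \textbf{bounded} if it has no pole at $q=0$
or $q=\infty$. Call an operator $A$ on $\Lambda$ or $\CP$ bounded if its matrix
in the basis $P_\lambda$ or $E_\eta$ has bounded entries, and let $\overline A$
be the operator whose entries are their values at $q=\infty$. Bounded operators
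form an $\BF$-algebra, on which $A\mapsto\overline A$ is a homomorphism. For any
operator $A$, put:
$$
A^\sharp=\nabla^{-r}A\nabla^r
$$
Let $S$ be the operator $P_\lambda\mapsto s_\lambda^{m/n}$. The entries of
$S^\sharp$ are $(\chi_\lambda/\chi_\mu)^r\,c_\lambda^\mu/c_\mu^\mu$. Since
$t=q\tau$ and $\chi_\lambda\in q^{o_\lambda}\BF^\times$, condition
\eqref{eqn:window} says that:
\begin{equation}\label{eqn:s}
S^\sharp\text{ is bounded, and }\ \overline{S^\sharp}=1
\end{equation}
As $S^\sharp$ is unitriangular, the same holds for its inverse.

\subsection{}\label{sub:convex}
The operator $\Phi$ has entries in $\BF$. By \eqref{eqn:t} and the quadratic
relation, the operators $T_i^{\pm1}$ are bounded, and:
\begin{equation}\label{eqn:tbar}
\overline T_iE_\eta=\tau E_{\sigma_i\eta}\qquad\text{if }\eta_i\leq\eta_{i+1}
\end{equation}
The next lemma is the only degree estimate that we need. Put:
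$$
X(\eps)=q^{-\eps}\,Y^\eps XY^{-\eps},\qquad \eps\in\tfrac1n\BZ
$$

\begin{lemma}\label{lem:key}
If $0<\eps<1$, then $X(\eps)$ is bounded, and:
$$
\overline{X(\eps)}\,E_\eta=\left(\frac{\chi(\eta')}{q\,\chi(\eta)}\right)^{\eps}
E_{\eta'},\qquad\text{where }\ \eta'=(\eta_1+1,\eta_2,\dots,\eta_N)
$$
\end{lemma}

\begin{proof}
Let $X_{\zeta\eta}$ be the coefficient of $E_\zeta$ in $XE_\eta$. The
corresponding entry of $X(\eps)$ is:
$$
\left(\frac{\chi(\zeta)}{q\,\chi(\eta)}\right)^{\eps}X_{\zeta\eta}\ \in\
\BF^\times\cdot q^{\eps(\zeta_1-\eta_1-1)}X_{\zeta\eta}
$$
By \eqref{eqn:ends}, it is bounded for $\eps=0$ and for $\eps=1$. Its orders of
vanishing at $0$ and $\infty$ are affine functions of $\eps$. So for $0<\eps<1$
it is bounded, and it vanishes at $\infty$ unless $\zeta_1=\eta_1+1$.

It remains to check that the part of $\overline XE_\eta$ with
$\zeta_1=\eta_1+1$ is $E_{\eta'}$. We have:
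$$
\overline XE_\eta=\tau^{y(\eta)}\,\overline T_1^{-1}\cdots\overline T_{N-1}^{-1}
E_{(\eta_2,\dots,\eta_N,\eta_1+1)}
$$
By \eqref{eqn:tbar} and $T_i^{-1}=\tau^{-1}T_i+\tau^{-1}-1$, the operator
$\overline T_i^{-1}$ acts as follows on the entries in places $i,i+1$:
$$
(a,b)\longmapsto\begin{cases}\tau^{-1}(b,a)&\text{if }a\geq b\\
(b,a)+(\tau^{-1}-1)(a,b)&\text{if }a<b\end{cases}
$$
So the entry passed on to the left is either $b$ or something smaller. For
$\eta_1+1$ to arrive in the first place, it must therefore be swapped at every
step. It then collects a factor $\tau^{-1}$ from each of the $y(\eta)$ entries
that are $\geq\eta_1+1$, and these factors cancel $\tau^{y(\eta)}$.
\end{proof}

\subsection{}\label{sub:factor}
Let $\eps_j$ be the fractional part of $mj/n$, so that
$d_j-r=\eps_{j-1}-\eps_j$ and $\eps_0=\eps_n=0$. Since $m$ and $n$ are coprime,
$\eps_1,\dots,\eps_{n-1}$ are $\frac1n,\dots,\frac{n-1}n$ in some order. By
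\eqref{eqn:nabla}:
$$
Z_1^\sharp=XY^{\eps_{n-1}-\eps_n}\cdots XY^{\eps_1-\eps_2}XY^{\eps_0-\eps_1}
=q^{\frac{n-1}2}\,X\cdot X(\eps_{n-1})\cdots X(\eps_1)
$$
Put $\widetilde Z_i=q^{-\frac{n-1}2}Z_i^\sharp$. Then \eqref{eqn:word} and
\eqref{eqn:ends} give:
\begin{equation}\label{eqn:factor}
\widetilde Z_i=\left(T_i^{-1}\cdots T_{N-1}^{-1}\right)\cdot\Phi\cdot
X(\eps_{n-1})\cdots X(\eps_1)\cdot\left(\tau^{1-i}\,T_1\cdots T_{i-1}\right)
\end{equation}
Every factor is bounded, so $\widetilde Z_i$ is bounded. Let $z_i$ be its value
at $q=\infty$. We compute it modulo the subspace:
$$
V_i=\sum_{j=i}^{N-1}(\overline T_j+1)\,\CP
$$

\begin{proposition}\label{prop:bead}
Let $\mu$ have at most $N$ rows, and let $c$ be the $i$-th entry of $\mu^\up$.
If $c+n$ is a bead of $\mu$, then $z_iE_{\mu^\up}\in V_i$. Otherwise, let $B$ be
the $n$-ribbon added by moving this bead to $c+n$, and let $\lambda=\mu\cup B$.
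Then:
$$
z_iE_{\mu^\up}\equiv q^{-\frac{n-1}2}\left(\frac{\chi_\mu}{\chi_\lambda}\right)^r
\wt(B)\,E_{\lambda^\up}\pmod{V_i}
$$
\end{proposition}

\begin{proof}
Let $\xi$ be the list $\mu^\up$ with $c$ deleted. For $1\leq j\leq n$, put
$y_j=y(c+j-1,\xi)$ and $\chi_j=\chi(c+j-1,\xi)$. We apply the values at $\infty$
of the factors in \eqref{eqn:factor}, from right to left. By \eqref{eqn:tbar},
the rightmost bracket sends $E_{\mu^\up}$ to $E_{(c,\xi)}$. By Lemma
\ref{lem:key}, the next $n-1$ factors send this to $\kappa E_{(c+n-1,\xi)}$,
where:
$$
\kappa=\prod_{j=1}^{n-1}\left(\frac{\chi_{j+1}}{q\chi_j}\right)^{\eps_j}
=q^{-\frac{n-1}2}\prod_{j=1}^n\chi_j^{d_j-r}
$$
Then $\Phi$ gives $\kappa\tau^{y_n}E_{(\xi,c+n)}$. Modulo $V_i$, the leftmost
bracket is the sign $(-1)^{N-i}=(-1)^{y_1}$.

If $j\geq i$ and $\eta_j\geq\eta_{j+1}$, then \eqref{eqn:tbar} shows that
$E_\eta\equiv-\tau^{-1}E_{\sigma_j\eta}$ modulo $V_i$. In particular,
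$E_\eta\equiv0$ if $\eta_j=\eta_{j+1}$. The entries of $\xi$ that are $\geq c+n$
are the last $y_n$ ones, and they occupy places $\geq i$. Move $c+n$ to the left
past them. If one of them equals $c+n$, we get $0$. Otherwise we get
$E_{(\xi,c+n)}\equiv(-\tau)^{-y_n}E_{\lambda^\up}$, and so:
$$
z_iE_{\mu^\up}\equiv(-1)^{y_1-y_n}\,\kappa\,E_{\lambda^\up}
$$
By \eqref{eqn:beads}, we have $y_1-y_n=\hgt B$ and $\chi_j=\chi_j(B)$. As
$\chi_1\cdots\chi_n=\chi_\lambda/\chi_\mu$, this is the stated formula.
\end{proof}

\subsection{}
We can now prove formula \eqref{eqn:pieri}. Let $w_{\lambda\mu}$ be the
coefficient of $s_\lambda^{m/n}$ in its right-hand side, and put:
$$
\widetilde e=q^{-\frac{k(n-1)}2}\big(e_k^{m/n}\big)^\sharp,\qquad\quad
\pi_{\lambda\mu}=q^{-\frac{k(n-1)}2}\left(\frac{\chi_\mu}{\chi_\lambda}\right)^r
$$

\begin{proposition}\label{prop:limit}
The operator $\widetilde e$ is bounded, and the coefficient of $P_\lambda$ in
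$\widetilde eP_\mu$ takes the value $\pi_{\lambda\mu}w_{\lambda\mu}$ at
$q=\infty$.
\end{proposition}

\begin{proof}
Take $N\geq|\mu|+kn$. By Proposition \ref{prop:model} and \eqref{eqn:anti}:
$$
\iota(\widetilde eP_\mu)=e_k(\widetilde Z_1,\dots,\widetilde Z_N)\,UE_{\mu^\up}
=U\,e_k(\widetilde Z_1,\dots,\widetilde Z_N)\,E_{\mu^\up}
$$
By \eqref{eqn:anti} again, the coefficient that we want is the coefficient of
$E_{\lambda^\dn}$ in this vector. It is bounded, because $U$ and the
$\widetilde Z_i$ are. Its value at $\infty$ is the coefficient of
$E_{\lambda^\dn}$ in:
$$
\sum_{i_1<\dots<i_k}\overline U\,z_{i_1}\cdots z_{i_k}E_{\mu^\up}
$$
Apply Proposition \ref{prop:bead} to $z_{i_k}$, then to $z_{i_{k-1}}$, and so
on. The error terms can be dropped. Indeed, $z_i$ commutes with $\overline T_j$
for $j>i$, so it preserves $V_{i'}$ for $i'>i$, and $\overline U$ kills every
$V_{i'}$. Moving a bead does not disturb the smaller beads. So the summand
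indexed by $i_1<\dots<i_k$ moves the corresponding beads of $\mu$ in decreasing
order, and it vanishes if one of these moves is blocked. By Lemma
\ref{lem:strips}, the sum equals
$\sum_\nu\pi_{\nu\mu}w_{\nu\mu}\,\overline UE_{\nu^\up}$. Finally, the
coefficient of $E_{\lambda^\dn}$ in $\overline UE_{\nu^\up}$ is
$\delta_{\lambda\nu}$ by \eqref{eqn:anti}.
\end{proof}

\begin{proof}[Proof of formula \eqref{eqn:pieri}]
Write $e_k^{m/n}\cdot s_\mu^{m/n}=\sum_\lambda b_{\lambda\mu}\,s_\lambda^{m/n}$.
The stable basis is unitriangular with respect to the $P_\lambda$, hence with
respect to the Schur basis, and its Schur coefficients lie in $\BF[q^{\pm1}]$. So
Corollary \ref{cor:integral} gives $b_{\lambda\mu}\in\BF[q^{\pm1}]$. On the other
hand, $\pi_{\lambda\mu}b_{\lambda\mu}$ is the $(\lambda,\mu)$ entry of:
$$
(S^\sharp)^{-1}\,\widetilde e\ S^\sharp
$$
By \eqref{eqn:s} and Proposition \ref{prop:limit}, this entry is bounded and
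takes the value $\pi_{\lambda\mu}w_{\lambda\mu}$ at $\infty$. A bounded Laurent
polynomial in $q^{1/2n}$ is constant, so $b_{\lambda\mu}=w_{\lambda\mu}$.
\end{proof}

\subsection{}\label{sub:horizontal}
The rule for $h_k^{m/n}$ is a formal consequence. Let $R_c$ send $s_\mu^{m/n}$
to $\wt(B)\,s^{m/n}_{\mu\cup B}$ if an $n$-ribbon $B$ that starts at $c$ can be
added to $\mu$, and to $0$ otherwise. In each degree, only finitely many $R_c$
are nonzero. We have $R_c^2=0$, because the first move leaves no bead at $c$. By
Lemma \ref{lem:strips}, formula \eqref{eqn:pieri} reads:
$$
\sum_{k\geq0}(-u)^ke_k^{m/n}=\cdots(1-uR_{-1})(1-uR_0)(1-uR_1)\cdots
$$
Inverting both sides gives:
$$
\sum_{k\geq0}u^kh_k^{m/n}=\cdots(1+uR_1)(1+uR_0)(1+uR_{-1})\cdots
$$
By Lemma \ref{lem:strips}, the coefficient of $u^k$ is the sum over horizontal
$k$-strips. This completes the proof of Theorem \ref{thm:main}. \qed

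\end{document}
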